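# Laws of large numbers for superdiffusions: the set of all limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engländer proved the analogue of the Watanabe–Biggins Law of Large Numbers for supercritical super-Brownian motion, and a second law in a moving frame. We determine all laws of this kind, in every dimension. The test functions may be signed and may depend arbitrarily on time, any norming and centring is allowed, and no moments are required of the limit. The possible limits form exactly the closed affine span of the Taylor coefficients of the Watanabe–Biggins limit. Moreover, each of them can be obtained from test functions supported in one fixed, arbitrarily small ball.

For a motion with an additional compact coordinate, we find the exact threshold at which this coordinate becomes visible to such limits. We then construct a superdiffusion in dimension three whose tail σ-field is not generated by the limits of all its laws of large numbers together.

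*MSC 2020:* 60J68, 60J80, 60F99.
*Key words and phrases:* super-Brownian motion, superdiffusion, Law of Large Numbers, Hermite martingales, derivative martingale, tail σ-field, Kesten–Stigum threshold.

## 1 Introduction and statement of results

### 1.1 Basic notions

Let $D$ be a Euclidean domain or a connected manifold. Let $L$ be an elliptic operator on $D$ with smooth coefficients that generates a conservative diffusion, and let $\alpha,\beta>0$ be constants. The $(L,\beta,\alpha;D)$-superdiffusion $(X,\mathbf P^\mu)$ is the Markov process with values in the finite measures on $D$ determined by
$$\mathbf E^\mu e^{-\langle X_t,f\rangle}=e^{-\langle\mu,u(t)\rangle},\qquad u_t=Lu+\beta u-\alpha u^2,\quad u(0)=f\ge0 .$$
We always take $\mu\ne0$ and write $(\mathcal F_t)$ for the filtration of $X$. When $L=\frac12\Delta$ and $D=\mathbb R^d$, $X$ is supercritical super-Brownian motion (SBM).

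**Definition 1.** A *linear statistic after time $t$* is a random variable
$$\Lambda=c+\sum_{j=1}^m\langle X_{t_j},f_j\rangle,$$
where $c\in\mathbb R$, $t_j\ge t$, and the $f_j$ are bounded real Borel functions. We denote by $\mathcal L(X)$ the set of all limits in probability of sequences $(\Lambda_k)$, where $\Lambda_k$ is a linear statistic after a time that tends to infinity with $k$.

Norming constants can be absorbed into the $f_j$. Unbounded test functions that are a.s. integrable are covered by truncation. The set $\mathcal L(X)$ is a linear space, closed under convergence in probability.

The laws $\mathbf P^\mu$ are mutually equivalent on $\sigma(X_s:s\ge1)$ (Section 5.2). Hence $\mathcal L(X)$ does not depend on $\mu$, and we work modulo the common null sets.

### 1.2 Laws of Large Numbers vs. the tail σ-field

A Law of Large Numbers for $X$ asserts that a particular sequence of linear statistics converges. Its limit belongs to $\mathcal L(X)$ and is measurable with respect to
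$$\mathcal T=\bigcap_{t>0}\sigma(X_s:s\ge t).$$
We consider two questions. What is $\mathcal L(X)$? Does it generate $\mathcal T$?

For SBM, define the Hermite polynomials $H_n$, $n\in\mathbb N_0^d$, by
$$e^{\theta\cdot x-|\theta|^2t/2}=\sum_n H_n(t,x)\,\theta^n/n!.$$
Under $\mathbf P^{\delta_0}$, the martingales $W_n(t)=e^{-\beta t}\langle X_t,H_n(t,\cdot)\rangle$ are bounded in $L^2$. Denote their a.s. limits by $W_n$. These are the Taylor coefficients of the Watanabe–Biggins limit:
$$W(\theta):=\lim_{t\to\infty}e^{-(\beta+|\theta|^2/2)t}\langle X_t,e^{\theta\cdot x}\rangle=\sum_nW_n\frac{\theta^n}{n!},\qquad |\theta|^2<\beta .$$

### 1.3 Motivation

Watanabe [33] and Biggins [1] used additive martingales to prove laws of large numbers for branching particle systems. For superdiffusions, Engländer and Winter [9] treated the ergodic case. Engländer [7] then covered non-ergodic models including SBM, as well as windows moving at a subcritical speed. Almost sure versions and other extensions followed; see [32, 6, 16].

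Finer statistics produce more limits. Hermite martingales give the coefficients in asymptotic expansions of the local mass [29, 14]. Further limits come from complex parameters, up to the boundary of the region of convergence [1, 19], and from derivative martingales, which govern the front [21, 20, 30]. In dimension one, Madaule [24] recovered the derivative martingale limit of a branching random walk from the subcritical additive ones.

Each of these works identifies the limit of a prescribed statistic. I know of no earlier description of all possible limits. Nonnegative test functions lead to nonnegative entire solutions of the KPP equation, the subject of Hamel and Nadirashvili [13]. Signed test functions lead to complex solutions, for which there is no comparison principle.

For Galton–Watson processes, the martingale limit essentially describes the tail [22]. For infinite state spaces, Kaimanovich and Woess [17] stress how far the identification of the tail is from being solved, pointing to the abundance of martingales already on $\mathbb Z$. Candellero and Hutchcroft [4, Section 4] raise the same problem and observe that the limiting boundary measure does not suffice.

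### 1.4 Main results

**Theorem 1 (All laws of large numbers for SBM).** *Let $X$ be supercritical SBM on $\mathbb R^d$, $d\ge1$, and let $U$ be any open ball. For a real random variable $Z$, the following are equivalent.*

1. *$Z\in\mathcal L(X)$.*
2. *$Z$ is a limit in probability of finite linear combinations of $1$ and the $W_n$.*
3. *There are $t_k\to\infty$, $c_k\in\mathbb R$ and $f_k\in C_c^\infty(U)$ such that $c_k+\langle X_{t_k},f_k\rangle\to Z$ in probability.*

*In particular, for every sufficiently small $\varepsilon>0$, $\mathcal L(X)$ generates the same σ-field as $(W(\theta):|\theta|<\varepsilon)$.*

For limits of $L^2$-bounded linear martingales, statement 2 is a matter of orthogonality. The difficulty is that a general $Z$ need not be integrable and may be produced at the front of the population. There the mean of $X$ is a poor guide to $X$ itself.

Next let $D=D_0\times\Sigma$ and $L=L_0+\kappa\Delta_\Sigma$. Here $(L_0,D_0)$ is as in Section 1.1, $\kappa>0$, and $\Sigma$ is a closed connected Riemannian manifold. Let $\gamma$ be the smallest nonzero eigenvalue of $-\kappa\Delta_\Sigma$. The projection $X^0$ of $X$ on $D_0$ is the $(L_0,\beta,\alpha;D_0)$-superdiffusion.

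**Theorem 2 (Visibility of a compact coordinate).** *$\mathcal L(X)=\mathcal L(X^0)$ if and only if $\beta\le2\gamma$.*

No ergodicity is required of $L_0$, and the test functions may depend jointly on both coordinates. The threshold is that of Kesten and Stigum [18]. For broadcasting on trees it governs census reconstruction [26] and robust reconstruction [15].

**Theorem 3 (The tail can be larger).** *Let $\alpha=\beta=1$ and $\gamma_0\ge1/2$. There exist $c,\kappa>0$ and a closed orientable hyperbolic surface $\Sigma$, with $\gamma\ge\gamma_0$, such that the following holds. Let $b$ be any smooth function of at most linear growth with $b(x)=cx$ for $x\ge1$, and let*
$$L=\tfrac12\partial_x^2+b(x)\partial_x+\kappa\Delta_\Sigma\quad\text{on }\mathbb R\times\Sigma .$$
*Then $\mathcal T$ is strictly larger than $\sigma(\mathcal L(X))$.*

The space $\mathbb R\times\Sigma$ is diffeomorphic to a domain in $\mathbb R^3$, so this is a superdiffusion in the sense of [7]. If $b=0$ on $(-\infty,0]$, the generalized principal eigenvalue of $L+\beta$ equals $\beta>0$, as it does for SBM.

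The mechanism is nonlinear reconstruction below the Kesten–Stigum bound, discovered for trees by Mossel [25]. In our setting the tree is not observed and must be read from the positions.

I do not know whether $\mathcal T=\sigma(W_n:n\in\mathbb N_0^d)$ for SBM. Theorem 3 shows that this cannot be deduced from Theorem 1 by a principle valid for all superdiffusions.

### 1.5 Outline

Section 2 gives examples. Section 3 represents an arbitrary limit by a single bounded test function. Section 4 proves the theorems, and the Appendix collects the background results.

## 2 Examples

**Example 1 (the front is visible from a fixed ball).** For a unit vector $e$, the derivative martingale
$$\big\langle X_t,\ (\sqrt{2\beta}\,t-e\cdot x)\,e^{\sqrt{2\beta}\,e\cdot x-2\beta t}\big\rangle$$
converges a.s.; apply [20] to the projection on $e$. It is carried by mass that moves at the maximal speed. By Theorem 1, its limit is nevertheless a limit of linear statistics supported in $U$. The same holds for the real and imaginary parts of all Biggins limits, and for all limits in moving frames. ⋄

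**Example 2 ($h$-transforms).** Multiplying $X$ by a positive smooth function $h$ does not change $\mathcal L(X)$. Theorem 1 therefore applies to the $h$-transforms of SBM in [7, Section 2]. These include SBM with drift and the inward and outward super-Ornstein–Uhlenbeck processes considered there, with intensity $\alpha h$. ⋄

**Example 3 (cylinders).** Let $X$ be SBM on $\mathbb R^d\times(\mathbb R/\ell\mathbb Z)$. Then $\gamma=2\pi^2/\ell^2$. By Theorems 1 and 2, $\mathcal L(X)$ is the closed affine span of the variables $W_n$ of the Euclidean coordinate if and only if $\ell\le2\pi/\sqrt\beta$. ⋄

## 3 The log-Laplace transform of a limit

Put $w_r=\beta/(\alpha(1-e^{-\beta r}))$. Let $\Lambda$ be a linear statistic after time $t$ with constant term $c$. By Section 5.1, there is a smooth complex function $u=u^\Lambda$ on $(-\infty,t)\times D$ such that
$$\mathbf E^\mu[e^{i\Lambda}\mid\mathcal F_s]=e^{ic}e^{-\langle X_s,u(s)\rangle}\qquad(0\le s<t),\tag{1}$$
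$$\partial_su+Lu+\beta u-\alpha u^2=0,\qquad |u(s)|\le2w_{t-s},\qquad |u(s)|^2\le2w_{t-s}\operatorname{Re}u(s).\tag{2}$$

**Lemma 1.** *Let $Z\in\mathcal L(X)$ and $\varepsilon>0$. There are a constant $c$ and a bounded continuous $g:[0,\infty)\times D\to\mathbb R$ such that $\langle X_s,g_s\rangle$ converges a.s. and*
$$\mathbf P^\mu\Big(Z\ne c+\lim_{s\to\infty}\langle X_s,g_s\rangle\Big)<\varepsilon .$$
*The function $g$ is a multiple of the imaginary part of a locally uniform limit of functions $u^\Lambda$, for statistics after times tending to infinity. For SBM, moreover,*
$$\int_0^\infty\langle X_s,g_s^2\rangle\,ds<\infty\quad\text{a.s.}\tag{3}$$

*Proof.* Let $\Lambda_k\to Z$ as in Definition 1, and fix $\theta>0$. By (2) and interior parabolic estimates, a subsequence of $u^{\theta\Lambda_k}$ converges locally uniformly to a bounded smooth solution $u$ of the equation in (2). Passing to a further subsequence in (1) gives
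$$M_s:=\mathbf E^\mu[e^{i\theta Z}\mid\mathcal F_s]=\zeta\, e^{-\langle X_s,u(s)\rangle},\qquad|\zeta|=1 .$$
Thus $M$ is continuous, never vanishes, and tends to $e^{i\theta Z}$.

Choose $c'$ so that $Y_s=c'-\langle X_s,\operatorname{Im}u(s)\rangle$ is an argument of $M_s$ with $Y_0\in(-\pi,\pi]$. Since $Y$ is continuous and $M_\infty\ne0$, $Y$ converges a.s. On the event
$$\Big\{\sup_s|M_s-1|<\tfrac12\Big\}\cap\{|\theta Z|<1\}$$
its limit is $\theta Z$. By Doob's inequality, the complement of this event has probability at most
$$2\mathbf E^\mu|e^{i\theta Z}-1|+\mathbf P^\mu(|\theta Z|\ge1),$$
which is less than $\varepsilon$ for small $\theta$. Take $g=-\operatorname{Im}u/\theta$ and $c=c'/\theta$.

For SBM the derivatives of $u$ are bounded. Itô's formula gives $dM_s=-M_s\int u(s,x)\,N(ds,dx)$, where $N$ is the martingale measure of Section 5.1. Since $M$ is bounded,
$$\int_0^\infty|M_s|^2\langle X_s,|u(s)|^2\rangle\, ds<\infty\quad\text{a.s.}$$
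As $\inf_s|M_s|>0$ a.s., (3) follows. □

## 4 Proofs

### 4.1 Proof of Theorem 1

By Brownian scaling and Section 5.2, we may take $\beta=1/2$ and $\mu=\delta_0$. Let $p_t$ be the heat kernel and let
$$\rho(t,x)=e^{t/2}p_t(x)$$
be the density of $\mathbf E X_t$. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $\alpha$.

The proof rests on two estimates that involve the same time average.

**Proposition 1.** *Let $g$ be bounded and Borel, and let $S\ge1$. There is a finite linear combination $P$ of the $W_n$ such that*
$$\mathbf E\Big(\frac1S\int_S^{2S}\langle X_s,g_s\rangle\,ds-P\Big)^2\le\frac CS\int_S^{2S}\!\!\int g^2\rho\,dx\,ds .$$

**Proposition 2.** *Let $0\le K\le1$ be a Borel function with $\int_0^\infty\langle X_s,K_s\rangle\, ds<\infty$ a.s. Then*
$$\lim_{S\to\infty}\frac1S\int_S^{2S}\!\!\int K\rho\,dx\,ds=0.$$

**Proof that 1 implies 2.** Take $g$ and $c$ from Lemma 1. By (3), Proposition 2 applies to a multiple of $g^2$. The right side in Proposition 1 therefore tends to zero.

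The time averages in Proposition 1 converge a.s. to $\lim_s\langle X_s,g_s\rangle$. So this limit lies in the closure in probability of the span of the $W_n$. After adding $c$, it equals $Z$ outside an event of probability less than $\varepsilon$. Since $\varepsilon$ is arbitrary, statement 2 follows.

**Proof of Proposition 1.** Hermite expansions are used in a similar way in Carleman estimates for the heat operator [10].

Put $h_n(s,x)=e^{-s/2}H_n(s,x)$ and $\omega_k(s)=s^ke^{-s/2}$. For each $s>0$, the functions $h_n(s,\cdot)$ form an orthogonal basis of $L^2(\rho(s,x)dx)$, with squared norms $n!\,\omega_{|n|}(s)$. Also
$$W_n(t)=\mathbf 1_{\{n=0\}}+\int_0^t\!\!\int h_n\,dN .$$
Expand
$$S^{-1}\mathbf 1_{[S,2S]}(s)\,g(s,\cdot)=\sum_ng_n(s)h_n(s,\cdot),$$
and define
$$e_n(s)=\int_{2|n|}^sg_n(r)\,dr .$$
The integration starts at the maximum point of $\omega_{|n|}$.

We claim that, uniformly in $n$,
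$$\int_0^\infty e_n^2\,\omega_{|n|}\,ds\le CS\int_0^\infty g_n^2\,\omega_{|n|}\,ds .\tag{4}$$
Let $k=|n|$, and let $r\le2S$ lie between $2k$ and $s$. Then $k\log(s/r)\le\frac r2\log(s/r)$. Hence
$$\log\frac{\omega_k(s)}{\omega_k(r)}\le-\frac12\int_r^s\Big(1-\frac rv\Big)dv\le-\frac{(s-r)^2}{4(2S+|s-r|)} .$$
Thus $|e_n|\sqrt{\omega_k}$ is bounded by the convolution of $|g_n|\sqrt{\omega_k}$ with the kernel $\exp(-v^2/(8(2S+|v|)))$. This kernel has integral at most $C\sqrt S$, so Young's inequality gives (4).

We have $e_n(0)W_n(0)=0$ for every $n$. Integration by parts therefore yields
$$\int_0^\infty g_n(s)W_n(s)\,ds=e_n(\infty)W_n-\int_0^\infty e_n(s)\,dW_n(s).$$
Sum this identity over $n$. By the first moment formula and Cauchy–Schwarz, the left sides sum in $L^1$ to the time average in the statement. Since $e_n(\infty)=0$ for $|n|\ge S$, the sum $P=\sum_n e_n(\infty)W_n$ is finite.

The stochastic integrals are orthogonal in $L^2$. By (4), the second moment of their sum is
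$$2\alpha\sum_nn!\int e_n^2\omega_{|n|}\le CS\sum_nn!\int g_n^2\omega_{|n|}=\frac CS\int_S^{2S}\!\!\int g^2\rho .\qquad\square$$

**Proof of Proposition 2.** We use a second moment argument restricted to paths in a tube, as in Bramson's work [2]. Throughout, $S$ is large. Write
$$\ell(t,x)=\log\rho(t,x)=\frac t2-\frac{|x|^2}{2t}-\frac d2\log(2\pi t),$$
and put $q=4(d+3)$. Divide $[S,2S]\times\mathbb R^d$ into three regions:

- the *exterior*, where $\ell<-d\log S$;
- the *front*, where $-d\log S\le\ell\le q\log S$;
- the *bulk*, where $\ell>q\log S$.

At each time, the exterior is the complement of a ball whose radius lies between $t/2$ and $2t$. So the integral of $\rho(t,\cdot)$ over it is at most $CS^{d-1}S^{-d}$, and the exterior can be ignored.

It suffices to prove the following claim. *Suppose that $0\le K\le1$ is supported in the front, or is supported in the bulk, and that $m:=S^{-1}\iint K\rho\in(0,1]$. Then*
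$$\mathbf P\Big(\int_S^{2S}\langle X_t,K_t\rangle\,dt\ge cm\Big)\ge cm .\tag{5}$$
Indeed, suppose the proposition fails. Restrict $K$ to one of the two regions and multiply it by a number at most one. This makes $m$ equal to a fixed positive number along a sequence $S\to\infty$. Then (5) contradicts the a.s. finiteness of $\int_0^\infty\langle X_t,K_t\rangle dt$.

*Step 1: the tube.* For a path $y$ on $[0,t]$ from $0$ to $x$, put
$$\theta=x/t,\qquad e=x/|x|,\qquad\eta_s=y_s-s\theta,\qquad\bar s=\min(s,t-s).$$
Call $y$ *good* if, for all $s\le t$,
$$e\cdot\eta_s\le A-\bar s^{1/4},\qquad|\eta_s|\le A(1+\bar s)^{9/16}.\tag{6}$$
By Section 5.4, we can fix $A$ so that a Brownian bridge is good with probability between $c/t$ and $C/t$.

Let $F(t,y)=K(t,y_t)\mathbf 1\{y|_{[0,t]}\text{ is good}\}$. Let $I$ be the integral of $F$ against the historical process and $dt$. Then
$$I\le\int_S^{2S}\langle X_t,K_t\rangle\,dt,\qquad cm\le\mathbf EI\le Cm .$$

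Let $B$ be Brownian motion. For $\lambda\in(-\infty,\infty]$, define
$$V^\lambda(s,y)=\int_s^{2S}e^{(t'-s)/2}\,E\big[F(t',B)\mathbf 1\{\ell(t',B_{t'})\le\lambda\}\ \big|\ B|_{[0,s]}=y|_{[0,s]}\big]\,dt' .$$
By Section 5.3, $\operatorname{Var}I=2\alpha\int e^{s/2}E[V^\infty(s,B)^2]\,ds$. Ordering the two factors by the value of $\ell$ at their endpoints gives
$$\operatorname{Var}I\le4\alpha\int_S^{2S}e^{t/2}E\Big[F(t,B)\int_0^tV^{\ell(t,B_t)}(s,B)\,ds\Big]dt .$$
We shall show that, for every good path $y$ whose endpoint $(t,x)$ lies in the region under consideration,
$$\int_0^tV^{\lambda}(s,y)\,ds\le C,\qquad\lambda=\ell(t,x).\tag{7}$$
Then $\mathbf EI^2\le Cm$, and the Paley–Zygmund inequality gives (5).

We will use twice that $v\log S/S\le C\log(2+v)$ for $0\le v\le2S$.

*Step 2: early times, $s\le S/2$.* Let $z=y_s$. For an endpoint $(t',x')$ in the front or the bulk, put $\theta'=x'/t'$, $e'=x'/|x'|$ and $\eta'=z-s\theta'$. A direct computation gives
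$$\frac{e^{(t'-s)/2}p_{t'-s}(x'-z)}{\rho(t',x')}\le2^{d/2}\exp\Big(\frac s2(|\theta'|^2-1)+\theta'\cdot\eta'\Big).\tag{8}$$

This endpoint contributes to $V^\infty(s,y)$ only if (6) holds at time $s$ for $e'$ and $\eta'$. In that case, the reflection principle bounds the conditional probability of a good continuation by
$$\frac{2A(A-e'\cdot\eta')}{t'-s}\le\frac{C(1+s)}S .$$

Since $\ell(t',x')\ge-d\log S$, we have $|\theta'|^2-1\le C\log S/S$. If $|\theta'|\ge1/2$, the exponent in (8) is at most $C\log(2+s)+2A-s^{1/4}/2$. If $|\theta'|<1/2$, it is at most $A-3s/8$. Integrating against $K\rho$, we obtain
$$V^\infty(s,y)\le Cm(1+s)^Ce^{-s^{1/4}/2}.$$
This is integrable in $s$.

*Step 3: late times, in the bulk.* Let $S/2\le s\le t$. Then $s\ge t/4$ and $(t-s)/3\le\bar s\le t-s$. We have
$$\ell(s,y_s)=\ell(s,s\theta)-\theta\cdot\eta_s-|\eta_s|^2/(2s).$$
Hence (6) gives
$$\ell(s,y_s)\ge\ell(s,s\theta)+|\theta|(\bar s^{1/4}-A)-A^2(1+\bar s)^{1/8}.\tag{9}$$
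Also,
$$\ell(s,s\theta)=\frac st\Big(\lambda+\frac d2\log2\pi t\Big)-\frac d2\log2\pi s.\tag{10}$$

Suppose $(t,x)$ is in the bulk. If $|\theta|\ge1/2$, the last two terms of (9) together are bounded below. Then (10) yields
$$\rho(s,y_s)\ge cS^{q/4-d/2}=cS^{d/2+3}.$$
If $|\theta|<1/2$, then $\ell(s,s\theta)\ge3s/8-C\log S$, and the same bound holds.

The times $t'\le s+1/S$ contribute at most $C/S$ to $V^\infty(s,y)$. For later $t'$, the left side of (8) equals the density at $y_s$ of a Brownian bridge, divided by $\rho(s,y_s)$. The bridge has variance $s(t'-s)/t'\ge c/S$ in each coordinate. Therefore
$$V^\infty(s,y)\le\frac CS+\frac{C\,mS\cdot S^{d/2}}{\rho(s,y_s)}\le\frac CS .$$
This proves (7) in the bulk.

*Step 4: late times, in the front.* Now $|\lambda|\le q\log S$ and $|\theta|\in[1/2,2]$. By (10), $\ell(s,s\theta)\ge\lambda-C\log(2+t-s)$. Then (9) gives
$$\ell(s,y_s)\ge\lambda+c(t-s)^{1/4}-C_0,\qquad S/2\le s\le t.\tag{11}$$
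This holds for every good path that ends in the front, with $\lambda$ the value of $\ell$ at its own endpoint. Consequently
$$V^\lambda(s,y)\le\sum_j\int_s^{2S}e^{(t'-s)/2}P_{s,y_s}(E_{j,t'})\,dt' .$$
The sum is over integers $j\in[-d\log S-1,\lambda]$, and
$$E_{j,t'}=\big\{\ell(t',B_{t'})\in[j,j+1],\ \ \ell(r,B_r)\ge j-C_0\text{ for all }r\in[s,t']\big\}.$$

The function $h(r,x)=r^{-d}/\rho(r,x)$ satisfies $(\partial_r+\frac12\Delta+\frac12)h=0$. Let $Q$ be the corresponding Doob transform of $P_{s,y_s}$, under which $B$ has drift $B_r/r$. Then
$$e^{(t'-s)/2}P_{s,y_s}(E_{j,t'})=E_Q\Big[\frac{h(s,y_s)}{h(t',B_{t'})};E_{j,t'}\Big]\le\frac{Ce^j}{\rho(s,y_s)}\,Q(E_{j,t'}).$$

Suppose that $r\in[S/2,2S]$ and $\ell(r,B_r)\in[j,j+1]$. Then $|B_r|/r\in[1/2,2]$. Under $Q$, the next position $B_{r+1}$ is conditionally Gaussian, with mean $(1+1/r)B_r$ and variance $1+1/r$ in each coordinate. A sufficiently large outward displacement of fixed size brings $\ell$ below $j-C_0$. Thus $\ell(r+1,B_{r+1})<j-C_0$ with conditional probability at least $c$.

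Apply the strong Markov property at successive visits to the strip $\{\ell\in[j,j+1]\}$, taken at least one time unit apart. This gives $\int_s^{2S}Q(E_{j,t'})\,dt'\le C$. Summing over $j$ and using (11),
$$V^\lambda(s,y)\le Ce^\lambda/\rho(s,y_s)\le Ce^{-c(t-s)^{1/4}}.$$
This proves (7) in the front, and hence Proposition 2. □

**Proof that 2 implies 3.** Here the constants may also depend on $n$ and $U$. Choose $\varphi\in C_c^\infty(U)$ with $\int\varphi=1$, and set
$$f_t(x)=e^{-t/2}\,t^{|n|}\,\frac{(-1)^{|n|}\partial^n\varphi(x)}{p_t(x)} .$$
We show that $\langle X_t,f_t\rangle\to W_n$ in $L^2$. By Section 5.1,
$$\langle X_t,f_t\rangle=\mathbf 1_{\{n=0\}}+\int_0^t\!\!\int e^{-s/2}F_t(s,y)\,N(ds,dy),$$
where
$$F_t(s,y)=t^{|n|}\int\varphi(x)\,\partial_x^n\Big[\frac{p_{t-s}(x-y)}{p_t(x)}\Big]dx .$$
It suffices to prove that $\mathbf 1_{\{s\le t\}}F_t\to H_n$ in $L^2(e^{-s/2}p_s(y)\,dy\,ds)$.

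For $t\ge1$ we have $|F_t|\le\|e^{t/2}f_t\|_\infty\le Ct^{|n|+d/2}$. So the times $s>t/2$ contribute a vanishing amount. For $s\le t/2$, differentiation gives
$$F_t(s,y)=\int\varphi(x)\,\frac{p_{t-s}(x-y)}{p_t(x)}\,H_n\Big(\frac{st}{t-s},\frac{ty-sx}{t-s}\Big)dx .$$
This is bounded by $C(1+s+|y|)^{|n|}$ and tends to $H_n(s,y)$. Dominated convergence proves the claim.

Linear combinations and a diagonal argument now give statement 3. Finally, 3 implies 1 by definition. □

### 4.2 Proof of Theorem 2

Let $\pi$ denote averaging over $\Sigma$ with respect to normalized volume.

**Sufficiency.** Assume $\beta\le2\gamma$. For a linear statistic $\Lambda$ after time $t$, reverse time and write
$$u(r)=u^\Lambda(t-r)=u_1+iu_2,\qquad r>0 .$$
Define functions of $(r,x)\in(0,\infty)\times D_0$ by
$$m=\pi(u_1),\qquad V=\pi\big(|u-\pi(u)|^2\big),\qquad Q=V/m .$$
By (2) and the strong maximum principle, either $u\equiv0$ or $u_1>0$ everywhere. We may assume the latter. Then (2) gives $Q\le2w_r$.

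We claim that
$$\partial_rQ\le L_0Q+(\beta-2\gamma)Q-\frac\alpha2Q^2.\tag{12}$$
Write $Q=\Phi(u(r,x,\cdot))$. The functional $\Phi$ is a nonnegative quadratic form divided by a positive linear form. It is therefore convex and homogeneous of degree one. Convexity gives
$$(\partial_r-L_0)Q\le\Phi'(u)[\kappa\Delta_\Sigma u+\beta u-\alpha u^2].$$
The Poincaré inequality gives $\Phi'(u)[\kappa\Delta_\Sigma u]\le-2\gamma Q$, and homogeneity gives $\Phi'(u)[\beta u]=\beta Q$.

It remains to treat the quadratic term. Put $v=u-\pi(u)$, and let $\sigma_j$ be the variance of $u_j$ under $\pi$, so that $V=\sigma_1+\sigma_2$. The derivatives of $V$ and $m$ in the direction $-u^2$ are
$$V'=-2mV-2\pi(u_1|v|^2),\qquad m'=-\pi(u_1^2-u_2^2)\ge-(m^2+\sigma_1-\sigma_2).$$
By Cauchy–Schwarz,
$$m\,\pi(u_1|v|^2)\ge\pi(u_1)\,\pi\big(u_1(u_1-m)^2\big)\ge\sigma_1^2 .$$
Using also $V(\sigma_1-\sigma_2)=\sigma_1^2-\sigma_2^2$, we obtain
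$$m^2\,\Phi'(u)[-u^2]=mV'-Vm'\le-m^2V-\sigma_1^2-\sigma_2^2\le-\tfrac12V^2 .$$
This proves (12).

For each $r_0>0$, $Q$ is bounded on $[r_0,\infty)\times D_0$. Since $L_0$ is conservative, we may compare $Q$ with solutions of the ordinary differential equation $\dot q=-\alpha q^2/2$. Letting $r_0\downarrow0$ gives $Q\le2/(\alpha r)$. Hence
$$V(r,x)\le\frac{4w_r}{\alpha r},$$
uniformly in $\Lambda$ and $x$.

The function $g$ in Lemma 1 is therefore independent of the $\Sigma$ coordinate. So every $Z\in\mathcal L(X)$ agrees with an element of $\mathcal L(X^0)$ outside an event of arbitrarily small probability. Since $\mathcal L(X^0)$ is closed, $Z\in\mathcal L(X^0)$.

**Necessity.** By Section 5.2, convergence in probability of linear statistics does not depend on $\mu$. Consequently:

> (13) The joint law under $\mathbf P^\mu$ of any countable family in $\mathcal L(X^0)$ depends only on the projection of $\mu$ on $D_0$.

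Suppose $\beta>2\gamma$, and let $\psi$ be a real eigenfunction for $\gamma$. The martingale $e^{-(\beta-\gamma)t}\langle X_t,\psi\rangle$ has variance at most
$$2\alpha\|\psi\|_\infty^2\,\mu(D)\int_0^\infty e^{-(\beta-2\gamma)s}ds<\infty .$$
Its limit belongs to $\mathcal L(X)$ and has mean $\psi(y)$ under $\mathbf P^{\delta_{(x,y)}}$. Since $\psi$ is not constant, (13) shows that the limit is not in $\mathcal L(X^0)$. □

### 4.3 Proof of Theorem 3

Take $\lambda_*$ from Section 5.5 and fix $\kappa=\gamma_0/\lambda_*$. Put $\eta=1/100$.

We first take $b(x)=cx$ on all of $\mathbb R$. Consider the binary branching $L$-diffusion of rate one, started from one particle at $(x_0,y)$. We will estimate $y$ from the unlabelled configuration at a large time. The parameters are chosen in the order $\vartheta,R,\tau,\Sigma,A,c$.

Call the particles alive at time $\tau$ the *children*, and denote their positions by $(x_i,y_i)$, $i=1,\dots,n$.

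*Step 1: a majority rule on the surface.* We choose $R,\tau,\Sigma$ so that the following holds with probability at least $1-\eta/2$.

> (M) We have $n\ge100$. Suppose that $\hat y_1,\dots,\hat y_n\in\Sigma$ satisfy $d(\hat y_i,y_i)\le R$ for at least $4n/5$ indices, and that $d(y,z)>R$. Then more than half of the $\hat y_i$ are strictly closer to $y$ than to $z$.

Lift the motion to the hyperbolic plane, where its law does not involve $\Sigma$. Let $\Pi_\tau$ be the number of ordered pairs of children whose directions from $y$ differ by at most $\vartheta$.

Two lineages that separate at time $\sigma$ converge to boundary points. Given the position at time $\sigma$, these points are independent and have no atoms. Let $a_\sigma(\vartheta)$ be the probability that their directions differ by at most $\vartheta$. The two-particle formula gives
$$\limsup_{\tau\to\infty}e^{-2\tau}E\,\Pi_\tau\le\int_0^\infty2e^{-\sigma}a_\sigma(\vartheta)\,d\sigma .$$
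The right side tends to zero as $\vartheta\to0$, while $e^{-\tau}n$ has an a.s. positive limit. We can therefore fix $\vartheta$ so that, for all large $\tau$, with probability at least $1-\eta/8$, no arc of directions of length $\vartheta$ contains more than $n/10$ children.

Choose $R$ so that a half-plane at distance at least $R/2$ from $y$ subtends an angle less than $\vartheta/3$ at $y$. Choose $R'>R$ so that the same is true of a ball of radius $R$ centred at distance at least $R'$ from $y$.

By transience, we can fix $\tau$ so large that, with probability at least $1-\eta/8$, we have $n\ge100$ and at most $n/10$ children lie within distance $R'$ of $y$. Choose $R''$ so that, with probability at least $1-\eta/8$, all children lie within distance $R''$ of $y$.

On these three events, (M) holds in the plane. Indeed, the points at least as close to $z$ as to $y$ form a half-plane at distance more than $R/2$ from $y$. Suppose that $\hat y_i$ lies in it, that $d(\hat y_i,y_i)\le R$, and that $d(y,y_i)\ge R'$. Then the direction of $y_i$ lies in a fixed arc of length $\vartheta$. So at most $n/5+n/10+n/10<n/2$ of the $\hat y_i$ lie in the half-plane.

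Now take $\Sigma$ from Section 5.5 with injectivity radius greater than $10(R+R'')$. Then $\gamma\ge\gamma_0$. If $d(y,z)>2(R+R'')$, every accurate $\hat y_i$ is closer to $y$ than to $z$. Otherwise all relevant distances agree with those in the plane. Thus (M) holds on $\Sigma$.

*Step 2: reading the families from the real coordinate.* Along each lineage,
$$x(t)=e^{ct}\Big(x_0+\int_0^te^{-cs}dB_s\Big),$$
where the driving paths $B$ form a branching Brownian motion. Let $\Xi$ be the supremum of $|B_t|/(1+t)$ over all lineages and times. It is a.s. finite, and its law does not depend on $c$. For $c\ge1$, integration by parts gives
$$|e^{-ct}x(t)-x_0|\le3\Xi .\tag{14}$$

Let $\Xi_i$ be the corresponding variable for the subtree of child $i$. Choose $A$ so that $\max_i\Xi_i\le A$ with probability at least $1-\eta/4$.

Given the tree, if children $i$ and $j$ separated at time $\sigma<\tau$, then $x_i-x_j$ is Gaussian with variance $(e^{2c(\tau-\sigma)}-1)/c$. This tends to infinity with $c$. Fix $c\ge1$ so that $\min_{i\ne j}|x_i-x_j|>12A$ with probability at least $1-\eta/4$.

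On these two events, (14) implies the following for every $k\ge1$.

> (F) Two particles alive at time $k\tau$ descend from the same child if and only if their real coordinates differ by at most $6Ae^{c(k-1)\tau}$.

*Step 3: the estimator.* We define maps $\mathcal E_k$ from finite configurations to $\Sigma$. On a single point, $\mathcal E_0$ returns its $\Sigma$ coordinate.

For $k\ge1$, link two points if their real coordinates differ by at most $6Ae^{c(k-1)\tau}$. Apply $\mathcal E_{k-1}$ to each connected class, obtaining points $\hat y_i$. Call $p\in\Sigma$ *admissible* if, for every $z$ with $d(p,z)>R$, at least half of the $\hat y_i$ are at least as close to $p$ as to $z$.

Admissibility is a closed condition and $\Sigma$ is compact, so we can let $\mathcal E_k$ select an admissible point in a Borel manner. In all cases left undefined, it returns a fixed point.

Let $\epsilon_k$ be the supremum, over starting points $(x_0,y)$, of the probability that $\mathcal E_k$ applied at time $k\tau$ is more than $R$ away from $y$. We show by induction that $\epsilon_k\le2\eta$. Clearly $\epsilon_0=0$.

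Given the process up to time $\tau$, the errors of $\mathcal E_{k-1}$ on the true families are independent. Each exceeds $R$ with probability at most $2\eta$. On $\{n\ge100\}$, Chebyshev's inequality bounds the conditional probability that more than $n/5$ of them do so by
$$\frac{0.02}{100\cdot0.18^2}<\eta .$$
Suppose this does not occur and that (M) and (F) hold. Then $y$ is admissible, and no point at distance more than $R$ from $y$ is admissible. Hence $\epsilon_k\le2\eta$.

Now let $b$ be as in the theorem. By (14), if $x_0$ is large, then with probability at least $1-\eta$ no particle ever enters $\{x\le1\}$. The error probability is then at most $3\eta$, for every $k$.

*Step 4: a tail variable.* Take $y,y'\in\Sigma$ with $d(y,y')>2R$, and put
$$\mu=\tfrac12\delta_{(x_0,y)},\qquad\mu'=\tfrac12\delta_{(x_0,y')} .$$
Draw a Poisson sample with intensity $X_{k\tau}$. Let $G_k$ be the conditional probability, given $X_{k\tau}$, that the sample is nonempty and that $\mathcal E_k$ maps it to within distance $R$ of $y$.

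By Section 5.3, the sample is distributed as the branching diffusion at time $k\tau$, started from $J$ particles, where $J$ is Poisson with mean $1/2$. Hence
$$\mathbf E^\mu G_k\ge(1-3\eta)P(J=1)>0.29,\qquad \mathbf E^{\mu'}G_k\le3\eta P(J=1)+P(J\ge2)<0.11 .$$
Let $G$ be a weak subsequential limit of $(G_k)$ in $L^2(\mathbf P^\mu+\mathbf P^{\mu'})$. It is $\mathcal T$-measurable, and $\mathbf E^\mu G\ne\mathbf E^{\mu'}G$.

On the other hand, $\beta\le2\gamma$, so $\mathcal L(X)=\mathcal L(X^0)$ by Theorem 2. The measures $\mu$ and $\mu'$ have the same projection on $\mathbb R$. By (13), $G$ is not measurable with respect to $\sigma(\mathcal L(X))$. □

## 5 Appendix

### 5.1 Martingale measure and clusters

The following facts are standard; see [28, Chapter II] and [8]. There is a martingale measure $N$ such that $\int_0^t\int f\,dN$ has quadratic variation $2\alpha\int_0^t\langle X_s,f_s^2\rangle ds$. If $P_t$ is the semigroup of $L$, then for bounded $f$,
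$$\langle X_t,f\rangle=e^{\beta t}\langle\mu,P_tf\rangle+\int_0^t\!\!\int e^{\beta(t-s)}P_{t-s}f\,dN .$$

After any positive time, $X$ is the sum of the surviving clusters of a Poisson process with intensity $\int\mu(dx)\mathbb N_x$. Here $\mathbb N_x(X_r\ne0)=w_r$.

This gives (1) with $u^\Lambda(s,x)=\mathbb N_x(1-e^{i(\Lambda-c)})$, where the cluster is started at time $s$. The bounds in (2) follow from Cauchy–Schwarz and the identity $|1-e^{i\phi}|^2=2\operatorname{Re}(1-e^{i\phi})$.

The integral form of the log-Laplace equation extends by analytic continuation to bounded data with nonnegative real part. Together with the Markov property and parabolic regularity, this gives the equation in (2).

### 5.2 Equivalence of laws

Evans and Perkins [12, Theorem 1.1] prove the following for constant critical branching. If $\mu P_t\ll\nu P_t$ for all $t>0$, then for all $t>0$ the law of $X_t$ under $\mathbf P^\mu$ is absolutely continuous with respect to its law under $\mathbf P^\nu$.

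Dawson's Girsanov theorem [28, Chapter IV] transfers this to constant $\beta$. Our motions have positive transition densities. By the Markov property, all $\mathbf P^\mu$ with $\mu\ne0$ are therefore equivalent on $\sigma(X_s:s\ge1)$.

### 5.3 Particles and paths

A Poisson sample with intensity $(\beta/\alpha)X_t$ has the law of the time-$t$ configuration of the binary branching $L$-diffusion of rate $\beta$, started from a Poisson sample with intensity $(\beta/\alpha)\mu$ [11, 8]. This is the substitution $u=(\beta/\alpha)(1-\phi)$ in the log-Laplace equation.

Let $\mathsf H$ be the historical process [5] of SBM started from $\delta_0$. Let $F(t,y)\ge0$ be bounded, depend only on $y|_{[0,t]}$, and vanish for large $t$. For $I=\int\langle\mathsf H_t,F(t,\cdot)\rangle dt$, one has
$$\mathbf EI=\int_0^\infty e^{\beta t}E F(t,B)\,dt,$$
$$\operatorname{Var}I=2\alpha\int_0^\infty e^{\beta s}E\Big(\int_s^\infty e^{\beta(t-s)}E[F(t,B)\mid B|_{[0,s]}]\,dt\Big)^2ds .$$

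### 5.4 The probability of the tube

Let $\eta$ be a Brownian bridge from $0$ to $0$ of length $t\ge2$. The probability of (6) is at most
$$P\Big(\max_s e\cdot\eta_s\le A\Big)=1-e^{-2A^2/t}\le 2A^2/t .$$

For the lower bound, put $R_s=1-e\cdot\eta_s$. This process stays positive with probability $1-e^{-2/t}$. Conditionally on that event, it is a three-dimensional Bessel bridge from $1$ to $1$.

On $[0,t/2]$, this bridge has a density bounded uniformly in $t$ with respect to the Bessel process. Indeed, the Bessel transition density with respect to $r^2dr$ is at most $Ct^{-3/2}$ everywhere, and at least $ct^{-3/2}$ at $(1,1)$. The Bessel process a.s. lies between $s^{1/4}$ and $s^{9/16}$ for all large $s$, by the Dvoretzky–Erdős test and the law of the iterated logarithm.

The transverse part of $\eta$ is independent of $R$. On $[0,t/2]$ it has a uniformly bounded density with respect to Brownian motion.

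Thus, for large $A$, the conditional probability that (6) fails on $[0,t/2]$ is less than $1/4$, uniformly in $t$. Time reversal gives the same bound on $[t/2,t]$. Hence (6) has probability at least $c/t$.

### 5.5 Hyperbolic surfaces

There is $\lambda_*>0$ for which there exist closed connected orientable hyperbolic surfaces of arbitrarily large injectivity radius such that $-\Delta$ has no eigenvalue in $(0,\lambda_*)$.

Principal congruence covers of a compact arithmetic surface have these properties. Their systoles tend to infinity [3]. The spectral bound is Selberg's theorem, transferred by the Jacquet–Langlands correspondence [31, 23]. For Brownian motion on the hyperbolic plane, we used only transience and a.s. convergence to a boundary point whose law has no atoms [27].
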